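# All traces on weight extensions: Ueda's correspondence without the scaling axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueda identified the KMS states of an inductive flow with those traces on its weight extension that are scaled by the dual action. We remove the scaling axiom. We extend the correspondence to all locally finite traces and to arbitrary von Neumann algebras. In Ueda's setting we give a necessary and sufficient condition for an extreme trace to be scaled. We then classify all extreme traces for $U_q(\infty)$ and the other classical quantum towers. This determines the full minimal boundary of their weight-extended branching graphs.

## 1. Results

### 1.1. Setting and previous work

Let $A_0\subset A_1\subset\cdots$ be von Neumann algebras with unital normal inclusions, and let $A$ be their $C^*$-inductive limit. Let $\Gamma$ be a countable abelian group, written additively. Suppose that $G=\widehat\Gamma$ acts on $A$ by $\alpha$, with a continuous restriction to each $A_n$. Put
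$$\widetilde A_n=A_n\bar\rtimes G,\qquad \widetilde A=\varinjlim\widetilde A_n .$$
Write the canonical unitaries as $U_g=\sum_\delta\langle\delta,g\rangle e_\delta$. The dual action $\theta$ fixes $A$ and satisfies $\theta_\gamma(e_\delta)=e_{\delta+\gamma}$.

Let $A_n^\gamma=\{a\in A_n:\alpha_g(a)=\langle\gamma,g\rangle a\}$, and let $A^\gamma$ be the norm closure of $\bigcup_nA_n^\gamma$. A functional on $A$ is *locally normal* if it is normal on each $A_n$.

Let $\mathcal T$ be the cone of tracial weights $\sigma$ on $\widetilde A$ such that

* **(T1)** $y\mapsto\sigma(xyx^*)$ is normal on $(\widetilde A_n)_+$ for all $x\in\widetilde A$ and all $n$;
* **(T2)** $\sigma(e_\delta)<\infty$ for all $\delta$.

When the $A_n$ are direct sums of matrix algebras as in [U, §4], $\mathcal T$ is the cone of all nonnegative harmonic functions on the weight-extended branching graph. A nonzero trace is *extreme* if it spans an extreme ray of $\mathcal T$.

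Let $\chi:\Gamma\to\mathbb R_+^\times$ be a homomorphism. Call $\sigma$ *$\chi$-scaling* if $\sigma\circ\theta_\gamma=\chi(\gamma)\sigma$ for all $\gamma$. Call a locally normal $G$-invariant state $\omega$ *$\chi$-KMS* if
$$\chi(\gamma)\,\omega(aa^*)=\omega(a^*a)\qquad(a\in A^\gamma).$$
For $\Gamma\subset\mathbb R_+^\times$ and $\chi(\gamma)=\gamma^\beta$, this is the usual $\beta$-KMS condition, tested on the homogeneous elements.

Ueda assumes that $\Gamma\subset\mathbb R_+^\times$ and that

* **(U)** each $A_n$ is a direct sum of type I factors, and $G$ acts on each summand through a unitary representation.

His main theorem [U, Theorem 3.7] identifies the $\beta$-KMS states with the normalized traces that are scaling for $\chi(\gamma)=\gamma^\beta$. His Theorems 4.7 and 5.5 translate this into harmonic functions and $K$-theory. These results do not describe the rest of $\mathcal T$.

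The other relevant results are the following.

* For general $C^*$-flows, KMS weights correspond to scaling traces on the crossed product; see Thomsen [Th, Chapter 7]. Scaling is again assumed.
* Aaronson, Nakada, Sarig and Solomyak [ANSS] proved that scaling is automatic for certain skew products over uniquely ergodic systems; see also [Sar]. Those results do not cover Gelfand–Tsetlin graphs.
* The extreme characters of the infinite classical groups are known [V, VK, Bo]. Their $q$-analogues were classified by Gorin [G] and Cuenca–Gorin [CG]; see also Sato [S2].
* Sato [S1] proved that the extreme quantized characters of $U_q(\infty)$ have type I or type $\mathrm{III}_{q^2}$.

### 1.2. The general theorem

Let $\pi_\sigma$ be the GNS representation of $\sigma\in\mathcal T$. Define $\operatorname{Sp}(\sigma)$ to be the set of $\gamma\in\Gamma$ for which there are contractions $v_n\in A^\gamma\cap A_n'$ such that $\pi_\sigma(v_n^*v_n+v_nv_n^*)$ does not tend weakly to $0$.

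**Theorem A.**

1. The formula $\varphi_\delta(a)=\sigma(e_\delta ae_\delta)$ is an isomorphism from $\mathcal T$ onto the cone of families $(\varphi_\delta)_{\delta\in\Gamma}$ of locally normal, $G$-invariant positive functionals on $A$ satisfying
$$\varphi_{\delta+\gamma}(aa^*)=\varphi_\delta(a^*a)\qquad(a\in A^\gamma).\tag{1}$$
The $\chi$-scaling traces with $\sigma(e_0)=1$ are exactly the traces $\sigma_\omega$ given by $\varphi_\delta=\chi(\delta)\omega$, with $\omega$ a $\chi$-KMS state.
2. If $\sigma$ is extreme, then $\sigma\circ\theta_\gamma$ is a multiple of $\sigma$ for every $\gamma\in\operatorname{Sp}(\sigma)$.
3. Under (U), an extreme $\sigma$ is scaling if and only if $\operatorname{Sp}(\sigma)$ generates $\Gamma$.

Part 1 is elementary and contains Ueda's theorem. Parts 2 and 3 determine when his axiom follows from extremality.

### 1.3. The classical towers

We consider five towers of groups $K_n$. Weights of $K_n$ are elements of $\mathbb Z^{J_n}$, with standard basis $(\epsilon_j)$. Here $J_n=\{1,\dots,n\}$, except in type $A^\pm$, where $(J_n)$ is any increasing sequence of finite intervals exhausting $\mathbb Z$. Put $J=\bigcup J_n$.

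The simple roots are $r_j=\epsilon_{j+1}-\epsilon_j$ for $j\in J$, together with an extra root $r_0$ in types $B,C,D$.

| type | $K_n$ | extra root | $h_j$ | $d$ |
|---|---|---|---|---|
| $A$, $A^\pm$ | $U(J_n)$ | none | $j$ | $1$ |
| $B$ | $SO(2n+1)$ | $\epsilon_1$ | $2j-1$ | $2$ |
| $C$ | $Sp(n)$ | $2\epsilon_1$ | $j$ | $1$ |
| $D$ | $SO(2n)$ | $\epsilon_1+\epsilon_2$ | $j-1$ | $1$ |

Thus $\lambda\in\mathbb Z^J$ is *dominant* if it is nondecreasing and, in addition, $\lambda_1\ge0$ in types $B,C$ and $\lambda_1+\lambda_2\ge0$ in type $D$. A sequence is *eventually constant* if $\lambda_j=\lambda_{j+1}$ for all but finitely many $j$.

Let $A_n=W^*(K_n)=\bigoplus_\nu B(V_\nu)$, and let $\mu_j$ be the operator giving the $j$th weight coordinate. Take $\Gamma=\mathbb Z$ and $\theta=\theta_1$, and set
$$H_n=-\sum_{j\in J_n}h_j\mu_j,\qquad \alpha_\zeta|_{A_n}=\operatorname{Ad}\zeta^{H_n}\quad(\zeta\in\mathbb T).$$
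This is the quantum tower $W^*(K_{n,q})$ with its canonical flow; see §3.1. Type $A$ is Ueda's $U_q(\infty)$.

For $t>0$, write *$t$-KMS* for $\chi(k)=t^{-k}$. The extreme $1$-KMS states are the extreme characters of $K_\infty=\bigcup K_n$. For $t\ne1$, the extreme $t$-KMS states are indexed by the dominant $\lambda$ (Proposition 3):
$$\omega_{\lambda,t}=\lim_n\frac{\operatorname{Tr}_{W_n}(t^{H_n}\,\cdot\,)}{\operatorname{Tr}_{W_n}(t^{H_n})},\qquad
W_n=\begin{cases}V_{\lambda|J_n},&t<1,\\ V^*_{\lambda|J_n},&t>1.\end{cases}$$

There is a second source of traces. Let $L$ be an irreducible unitary representation of $K_\infty$ that is a sum of weight spaces. Fix one of its weights $\mu^0$. Let the *energy* $H$ act on the weight $\mu$ by $\langle\mu^0-\mu,h\rangle$. If $H$ has finite-dimensional eigenspaces, then for each $m\in\mathbb Z$ the family
$$\varphi_k(a)=\operatorname{Tr}_L\big(a\,1_{\{H+m=k\}}\big)$$
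satisfies (1) and defines a trace $\sigma_{L,m}\in\mathcal T$.

Let $L(\lambda)=\overline{\bigcup_nV_{\lambda|J_n}}$ be the highest weight representation, and let $V$ be the defining representation of $K_\infty$.

**Theorem B.** The extreme traces in $\mathcal T$ are, up to positive multiples, exactly the following.

* **(I)** Let $\omega$ be either an extreme character that is not one-dimensional, or a state $\omega_{\lambda,t}$ with $\lambda$ not eventually constant.
  * In types $A,A^\pm,C,D$, the trace $\sigma_\omega$ is extreme.
  * In type $B$, it is extreme if $t=1$ and $\omega(\operatorname{diag}(-1,-1,1,1,\dots))=0$. Otherwise it is the sum of two nonproportional extreme traces $\sigma_\omega^\pm$, given by (5) below.
* **(II)** The traces $\sigma_{L,m}$ with $m\in\mathbb Z$ and $L=L(\lambda)$ or $L(\lambda)^*$, where $\lambda$ is dominant and eventually constant.
* **(III)** The traces $\sigma_{L,m}$ with $m\in\mathbb Z$, where $L=V$ in types $B,C,D$, and $L=V\otimes\det^c$ or $V^*\otimes\det^c$ with $c\in\mathbb Z$ in type $A^\pm$. This family is absent in type $A$.

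No trace in (III) is dominated by a scaling trace.

In particular, for $U_q(\infty)$ every extreme trace outside the explicit countable family (II) satisfies Ueda's scaling axiom at some temperature.

Concretely, in type $A$ the cone $\mathcal T$ consists of all nonnegative solutions of
$$f(\nu,k)=\sum_{\kappa\succ\nu}f(\kappa,k-|\nu|),$$
where $\nu$ runs over signatures, $k\in\mathbb Z$, and $\succ$ denotes interlacing. Ueda's theorem covers the solutions of the form $t^{-k}g(\nu)$. Theorem B finds all extreme solutions.

**Corollary C.** Let $t\neq1$ and $s=\min(t,t^{-1})$. The factor generated by $\omega_{\lambda,t}$ has type I if $\lambda$ is eventually constant, and type $\mathrm{III}_{s^d}$ otherwise.

In type $A$, Corollary C is Sato's theorem. To my knowledge, Theorem A(2,3), Theorem B (already for $U_q(\infty)$), and the other four cases of Corollary C are new.

The use of central sequences to produce a temperature goes back to the asymptotic ratio set [AW] and the theory of the chemical potential [AHKT]. Lemma 4 is a Lie-theoretic counterpart of the path partitions in [S1, Appendix A].

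## 2. Proof of Theorem A

### 2.1. Part 1

For $a\in A^\gamma$ we have $ae_\delta=e_{\delta+\gamma}a$. Applying $\theta$ shows that $\|ae_\delta\|$ is independent of $\delta$, so it equals $\|a\|$.

Hence $a\mapsto ae_\delta$ is a normal isometry of $A_n^\gamma$ into $e_{\delta+\gamma}\widetilde A_ne_\delta$. It is onto, since its range contains all $e_{\delta+\gamma}bU_ge_\delta$ with $b\in A_n$. Every $x\in\widetilde A$ therefore has matrix entries $x_{\eta\delta}\in A^{\eta-\delta}$ defined by
$$e_\eta xe_\delta=x_{\eta\delta}e_\delta,$$
and $x\mapsto x_{\eta\delta}$ is normal on each $\widetilde A_n$.

Let $\sigma\in\mathcal T$. The functionals $\varphi_\delta$ are invariant, and they are locally normal by (T1). The trace identity for $ae_\delta$ is (1). For $x\ge0$, (T1) and the trace identity give
$$\sigma(x)=\sum_\delta\sigma(x^{1/2}e_\delta x^{1/2})=\sum_\delta\varphi_\delta(x_{\delta\delta}).\tag{2}$$
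So the family determines $\sigma$.

Conversely, take a family satisfying (1). Each $\psi_\delta(x)=\varphi_\delta(x_{\delta\delta})$ is a positive functional, normal on every $\widetilde A_n$. The functional $\psi_\delta(x\,\cdot\,x^*)$ is normal on $\widetilde A_n$ for $x\in\bigcup_m\widetilde A_m$, and hence for all $x\in\widetilde A$ by norm approximation. Thus $\sigma=\sum_\delta\psi_\delta$ satisfies (T1) and (T2). Inserting $1=\sum_\eta e_\eta$ gives
$$\sigma(x^*x)=\sum_{\delta,\eta}\varphi_\delta(x_{\eta\delta}^*x_{\eta\delta})=\sum_{\delta,\eta}\varphi_\eta(x_{\eta\delta}x_{\eta\delta}^*)=\sigma(xx^*).$$
For $a\in A_n$ we have $a_{\delta\delta}=\int_G\alpha_g(a)\,dg$. By invariance, $\sigma$ has the prescribed family.

Finally, $\sigma\circ\theta_\gamma$ has the family $(\varphi_{\delta+\gamma})_\delta$. This gives the statement about scaling traces. ∎

### 2.2. The trace representation

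By (2), $\sigma$ is lower semicontinuous and semifinite. Put
$$\pi=\pi_\sigma,\qquad M=\pi(A)'',\qquad \widetilde M=\pi(\widetilde A)''.$$
By (T1), $\pi$ is normal on each $\widetilde A_n$. We use the following standard facts [D, Chapter 6].

* $\widetilde M$ has a faithful normal semifinite trace $\operatorname{Tr}$ with $\sigma=\operatorname{Tr}\circ\pi$.
* The elements of $\mathcal T$ dominated by $\sigma$ are the traces $\operatorname{Tr}(z\pi(\cdot))$, for a unique $z\in Z(\widetilde M)$ with $0\le z\le1$.

In particular, $\sigma$ is extreme exactly when $\widetilde M$ is a factor.

The GNS space of $\sigma$ is the direct sum of the GNS spaces of the $\varphi_\delta$. On the $\delta$th summand, $U_g$ acts as $\langle\delta,g\rangle$ times the canonical implementation of $\alpha_g$. For $\sigma=\sigma_\omega$ this is the regular covariant representation, so
$$M\cong\pi_\omega(A)'',\qquad \widetilde M\cong M\bar\rtimes G.$$

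### 2.3. Part 2

We prove a stronger statement, which applies when either $M$ or $\widetilde M$ is a factor.

**Lemma 1.** Let $\sigma\ne0$ satisfy $M\cap Z(\widetilde M)=\mathbb C$, and let $\gamma\in\operatorname{Sp}(\sigma)$. There is $c>0$ such that $\sigma'\circ\theta_\gamma=c\sigma'$ for every $\sigma'\in\mathcal T$ with $\sigma'\le\sigma$.

*Proof.* Take $v_n$ as in the definition of $\operatorname{Sp}(\sigma)$. Along a subnet,
$$\pi(v_n^*v_n)\to a,\qquad \pi(v_nv_n^*)\to b$$
weakly, with $a+b\neq0$. The limits lie in $M$ and commute with every $\pi(A_m)$ and every $\pi(U_g)$. They are therefore scalars.

Let $(\varphi'_\delta)$ be the family of $\sigma'$. By §2.2, each $\varphi'_\delta$ extends normally to $M$. For $x=x^*\in A_m^0$ and $n\ge m$, apply (1) to $v_nx$:
$$\varphi'_{\delta+\gamma}(x^2v_nv_n^*)=\varphi'_\delta(x^2v_n^*v_n).$$
In the limit, $b\varphi'_{\delta+\gamma}=a\varphi'_\delta$ on $A^0$, and hence on $A$ by invariance. Thus $b\,\sigma'\circ\theta_\gamma=a\,\sigma'$. The case $\sigma'=\sigma$ shows that neither $a$ nor $b$ vanishes. Take $c=a/b$. ∎

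### 2.4. Part 3

One implication follows from part 2. For the other, let $\sigma=\sigma_\omega$ be extreme and let $\gamma\in\Gamma$. We show that $\gamma\in\operatorname{Sp}(\sigma)$. Since this set is symmetric, we may assume $\chi(\gamma)\ge1$.

Fix $n$ and a minimal central projection $z$ of $A_n$. By (U), there are an invariant minimal projection $p\le z$ and homogeneous partial isometries $u_j\in A_n^{\gamma_j}$ with $u_j^*u_j=p$ and $\sum_ju_ju_j^*=z$. In the factor $\widetilde M$,
$$\operatorname{Tr}\pi(pe_0)=\omega(p)\le\chi(\gamma)\omega(p)=\operatorname{Tr}\pi(pe_\gamma).$$
So some partial isometry in $\widetilde M$ has initial projection $\pi(pe_0)$ and final projection below $\pi(pe_\gamma)$.

By Kaplansky's density theorem, approximate it strongly by $\pi(x)$, with $x$ a contraction in some $\widetilde A_m$, $m\ge n$. For a close enough approximation, the contraction $w=px_{\gamma0}p\in A_m^\gamma$ satisfies $\omega(w^*w)\ge\omega(p)/2$.

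The contraction $v_z=\sum_ju_jwu_j^*\in zA_m^\gamma z$ commutes with $A_n$. The KMS identity gives
$$\omega(v_z^*v_z)=\sum_j\chi(\gamma_j)^{-1}\omega(w^*w)\ge\tfrac12\sum_j\chi(\gamma_j)^{-1}\omega(p)=\tfrac12\omega(z).$$
Sum the $v_z$ over finitely many $z$ of total $\omega$-mass at least $1/2$. This gives a contraction $v_n\in A^\gamma\cap A_n'$ with $\omega(v_n^*v_n)\ge1/4$. ∎

## 3. KMS states of the classical towers

Discarding finitely many $A_n$ does not change $\mathcal T$, so we may assume $|J_n|\ge3$.

### 3.1. Identification with the quantum towers

Let $0<q<1$, and normalize short roots to have squared length $2$. Then $\langle r_i,h\rangle$ is half the squared length of $r_i$.

Recall from [NT, §2.4] that $W^*(K_{n,q})=\bigoplus_\nu B(V_\nu^q)$, where $V_\nu^q$ has the same weight multiplicities as $V_\nu$. The canonical flow is $\operatorname{Ad}q^{\pm2isH_n}$, $s\in\mathbb R$, with the sign depending on convention.

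Restriction to the preceding group gives $V_\nu^q=\bigoplus_\kappa V_\kappa^q\otimes E_{\nu\kappa}$, and the new weight coordinates act on the spaces $E_{\nu\kappa}$. Their graded dimensions are determined by the characters, so they do not depend on $q$.

By induction on $n$, choose weight-preserving unitaries $V_\nu^q\to V_\nu$ compatible with these decompositions. They identify the quantum tower and its flow with the model in §1.3. Inverse temperature $\beta$ corresponds to $t=q^{\pm2\beta}$.

Ueda's weight group may be larger than $q^{2\mathbb Z}$. Relation (1) only couples indices in the same coset of $q^{2\mathbb Z}$. The cone for his group is therefore a product of copies of ours, one for each coset. For $U_q(\infty)$ there are two copies.

### 3.2. A uniform estimate

We use standard facts about KMS states [BR, §5.3]. A KMS state $\omega$ is faithful on $\pi_\omega(A)''$. The KMS functionals below it are given by central elements of that algebra. In particular, $\omega$ is extreme exactly when it is factorial.

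Fix $0<t<1$. The case $t>1$ follows by exchanging positive and negative roots. For a dominant weight $\nu$ of $K_N$, let $\omega_\nu$ be the state on $A_N$ proportional to $\operatorname{Tr}_{V_\nu}(t^{H_N}\cdot)$. A locally normal state is $t$-KMS exactly when its restriction to every $A_N$ is a mixture of the $\omega_\nu$.

Let $I_N$ index the simple roots of $K_N$. Let $\Lambda_N$ be the highest weight, regarded as a central observable of $A_N$. All the $\Lambda_N$ and $\mu_j$ commute, so we treat them as random variables. Define nonnegative integers $D_i^N$ by
$$\Lambda_N-\mu|_{J_N}=\sum_{i\in I_N}D_i^Nr_i,$$
and set $D_i^N=0$ for $i\notin I_N$.

We have $D_i^N\le D_i^{N+1}$. Indeed, raising a joint eigenvector by $K_N$ produces the weight $\mu|_{J_{N+1}}+\sum_iD_i^Nr_i$, and this weight must lie below $\Lambda_{N+1}$.

**Lemma 2.** Put $C=\prod_{k\ge1}(1-t^{k/2})^{-4k^2}<\infty$. For every dominant weight $\nu$ of $K_N$, every $S\subset I_N$, every $i\in I_N$, and every $n\le N$,
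$$\omega_\nu(D_l^N=0\text{ for all }l\in S)\ge C^{-|S|},\qquad \omega_\nu\big(t^{-D_i^N/2}\big)\le C,\tag{3}$$
$$\omega_\nu(\Lambda_n=\nu|_{J_n})\ge C^{-2}.\tag{4}$$

*Proof.* Let $V^0\subset V_\nu$ be the subspace where $D_l^N=0$ for all $l\in S$. It is generated from the highest vector by the simple lowering operators outside $S$. Let $R_S$ be the set of positive roots involving a simple root in $S$. The Poincaré–Birkhoff–Witt theorem gives the coefficientwise inequality
$$\operatorname{ch}V_\nu\le\operatorname{ch}V^0\prod_{r\in R_S}(1-e^{-r})^{-1}.$$

A root of height $k$ involving $r_l$ is supported within distance $k-1$ of $l$ in the Dynkin diagram. That subdiagram is classical of rank at most $2k$. So there are at most $4k^2$ such roots.

Divide the inequality by $e^\nu$ and substitute $e^{-r}=t^{\langle r,h\rangle}$. Let $Z^0\le Z$ be the resulting values for $V^0$ and $V_\nu$. Since $\langle r,h\rangle\ge\operatorname{ht}r$, we get $Z\le C^{|S|}Z^0$. This is the first bound in (3).

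Now take $S=\{i\}$ and multiply the value of $e^{-r_i}$ by $t^{-1/2}$. Each $e^{-r}$ is still at most $t^{\operatorname{ht}(r)/2}$. Hence $Z\,\omega_\nu(t^{-D_i^N/2})\le CZ^0\le CZ$.

For (4), let $S$ consist of the indices in $I_N\setminus I_n$ whose root has a nonzero coordinate in $J_n$. There are at most two. The other simple lowering operators outside $I_n$ commute with $K_n$. So $V^0$ is $K_n$-isotypic of type $\nu|_{J_n}$, and (3) applies. ∎

### 3.3. The extreme states

Call a representation of $K_\infty$ *frozen* if the joint spectral measure of $(\mu_j)$ is concentrated on eventually constant sequences. Call a state or trace frozen if its GNS representation is frozen. By §2.2, $\omega$ is frozen exactly when $\sigma_\omega$ is.

The parametrization in the next proposition is due to Gorin and Cuenca–Gorin, who combine twin representations in type $D$. We give a uniform proof because we need the variables $D_i$.

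**Proposition 3.** The limits $\omega_{\lambda,t}$ exist, are distinct, and exhaust the extreme $t$-KMS states. Under each of them, $D_i^N$ increases almost surely to a finite limit $D_i$.

The state $\omega_{\lambda,t}$ is frozen exactly when $\lambda$ is eventually constant. In that case $\operatorname{Tr}_{L(\lambda)}t^H<\infty$, and $\omega_{\lambda,t}$ is the Gibbs state on $L(\lambda)$.

*Proof.* Under any $t$-KMS state, (3) and monotonicity give $D_i^N\uparrow D_i<\infty$ almost surely. Each coordinate occurs in finitely many simple roots. So $\Lambda_N$ converges coordinatewise to the dominant weight
$$\Lambda=\mu+\sum_iD_ir_i .$$
The spectral projections of $\Lambda$ are central in the GNS algebra. Thus $\Lambda$ is constant under an extreme state.

Fix a dominant $\lambda$, and let $\mathcal F_\lambda$ be the set of $t$-KMS states with $\Lambda=\lambda$ almost surely. Under $\omega_{\lambda|J_N}$,
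$$\Lambda_n=\lambda|_{J_n}-\sum_i(D_i^N-D_i^n)\,r_i|_{J_n}.$$
For fixed $n$, only a fixed finite set of indices contributes, so these laws are tight by (3). Every subsequence of $(\omega_{\lambda|J_N})$ therefore has a further subsequence converging to a locally normal $t$-KMS state $\omega'$.

By (4), $\omega'(\Lambda_n=\lambda|_{J_n})\ge C^{-2}$ for all $n$. Hence $\omega'(\Lambda=\lambda)\ge C^{-2}$. Conditioning on this central event shows that $\mathcal F_\lambda$ is nonempty.

Let $\omega\in\mathcal F_\lambda$. By (4),
$$\omega(\Lambda_n=\lambda|_{J_n})\ge C^{-2}\lim_N\omega(\Lambda_N|_{J_n}=\lambda|_{J_n})=C^{-2}.$$
Thus $\omega|_{A_n}\ge C^{-2}\omega_{\lambda|J_n}$ for all $n$. It follows that $\omega\ge C^{-2}\omega'$ for every subsequential limit $\omega'$.

If $\omega$ were not factorial, a central projection would split it into two disjoint members of $\mathcal F_\lambda$. Both would dominate $C^{-2}\omega'$, which is impossible. So $\omega$ is extreme, and therefore $\omega=\omega'$. This proves convergence and the parametrization.

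Suppose that $\lambda$ is eventually constant. Then $S=\{i:\langle\lambda,r_i^\vee\rangle\ne0\}$ is finite, and the corresponding space $V^0$ is the highest weight line. Normalize $H$ to vanish on that line. Then (3) gives $\operatorname{Tr}_{L(\lambda)}t^H\le C^{|S|}$. So $\omega_{\lambda,t}$ is the Gibbs state on $L(\lambda)$, which is frozen.

Otherwise, $\lambda_j\ne\lambda_{j+1}$ for infinitely many $j$. For each such $j$ with $|j|$ large, the event $D_{j-1}=D_j=D_{j+1}=0$ has probability at least $C^{-3}$ and implies $\mu_j\neq\mu_{j+1}$. Infinitely many of these events occur with probability at least $C^{-3}$. So the state is not frozen. ∎

For $t=1$, an extreme character is frozen exactly when it is one-dimensional. Indeed, by Weyl invariance, $\omega(\mu_j\ne\mu_l)$ does not depend on the pair $j\ne l$. If $\omega$ is frozen, this probability is zero. Then all weights are constant sequences, so only one-dimensional representations of the $K_n$ occur. The converse is clear.

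## 4. The dichotomy

### 4.1. Traces that are not frozen

**Lemma 4.** If $\sigma\in\mathcal T$ is not frozen and $M\cap Z(\widetilde M)=\mathbb C$, then $d\in\operatorname{Sp}(\sigma)$.

*Proof.* For $j\in J$, let $S_j\cong SU(2)$ be the root subgroup of $\epsilon_{j+1}-\epsilon_j$. It commutes with $K_n$ if $j,j+1\notin J_n$, and with $S_l$ if $|j-l|\ge2$.

Let $p_j\in A^0$ be the projection onto the $S_j$-invariant vectors. Let $w_j\in A^d$ be the partial isometry in the polar decomposition of the lowering operator of $S_j$. In a nontrivial irreducible representation of $SU(2)$, no weight is both highest and lowest. Hence
$$w_jp_j=p_jw_j=0,\qquad w_j^*w_j+w_jw_j^*\ge1-p_j.$$

For $\iota\in\{0,1\}$, put
$$Q_n^\iota=\prod\{\pi(p_j):j\equiv\iota\ (\mathrm{mod}\ 2),\ \ j,j+1\notin J_n\}.$$
These projections increase with $n$ to a projection $Q^\iota\in M\cap Z(\widetilde M)$, which is $0$ or $1$. Since $p_j\le1_{\{\mu_j=\mu_{j+1}\}}$, the equalities $Q^0=Q^1=1$ would make $\sigma$ frozen. So for some $\iota$ we have $Q_n^\iota=0$ for all $n$.

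Fix a unit vector $\xi$. For each $n$, choose distinct indices $j_1,\dots,j_k$ from the product defining $Q_n^\iota$ such that $\langle\pi(p_{j_1}\cdots p_{j_k})\xi,\xi\rangle\le1/2$. Set
$$v_n=\sum_{l=1}^kp_{j_1}\cdots p_{j_{l-1}}w_{j_l}\in A^d\cap A_n'.$$
The summands are supported on both sides by the mutually orthogonal projections $p_{j_1}\cdots p_{j_{l-1}}(1-p_{j_l})$. Hence $\|v_n\|\le1$ and
$$v_n^*v_n+v_nv_n^*\ge1-p_{j_1}\cdots p_{j_k}.$$
The right side has expectation at least $1/2$ in $\xi$. ∎

### 4.2. Frozen traces

**Proposition 5.** The frozen extreme traces are exactly the multiples of those in (II) and (III).

*Proof.* The listed representations are frozen. Their energy eigenspaces are finite-dimensional, by Proposition 3 in case (II) and by inspection in case (III). The GNS representation of $\sigma_{L,m}$ is a multiple of $L$, with $U_\zeta$ acting as $\zeta^{H+m}$. It generates the factor $B(L)$, so the trace is extreme.

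Conversely, let $\sigma$ be frozen and extreme.

*Step 1: the energy.* There are only countably many eventually constant sequences. So $\pi$ is a sum of weight spaces. Let $\Pi$ be its set of weights, and let $P_\mu\ne0$ be the weight projections.

The sum of the $P_\mu$ over a coset of the root lattice is central in $\widetilde M$. Hence $\Pi$ lies in one coset. Fix $\mu^0\in\Pi$ and put
$$H=\sum_{\mu\in\Pi}\langle\mu^0-\mu,h\rangle P_\mu.$$
The unitaries $\zeta^H\in M$ implement $\alpha$ and commute with $\pi(U_{\zeta'})$ for all $\zeta'$. By factoriality, $\pi(U_\zeta)=\zeta^{H+m}$ for some integer $m$. In particular $M=\widetilde M$, and every eigenprojection of $H$ has finite trace by (T2).

The Weyl group contains all finitary permutations. In types $B,C,D$ it also contains the sign changes of two coordinates. The positive number $\operatorname{Tr}P_\mu$ is constant on Weyl orbits. Therefore:

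> $(*)$ No Weyl orbit in $\Pi$ contains infinitely many weights of the same energy.

It remains to find a listed representation $L$ inside $\pi$. Then $\widetilde M\cong B(L)$, and $\operatorname{Tr}$ is a multiple of $\operatorname{Tr}_L$.

*Step 2: semibounded energy.* Suppose that $H$ is bounded below. Choose $\lambda\in\Pi$ of minimal energy. No $\lambda+r_i$ is a weight. So a vector of weight $\lambda$ is a highest vector for every $K_n$, and it generates $L(\lambda)$. Similarly, if $H$ is bounded above, then $\pi$ contains some $L(\lambda)^*$. In both cases we are in (II).

*Step 3: a constraint on weights.* All weights in $\Pi$ have the same limit $c$ at $+\infty$. In type $A^\pm$ they also have the same limit $c_-$ at $-\infty$. We claim:

> $(**)$ No weight has both an entry greater than $c$ and an entry smaller than $c$. The same holds for $c_-$.

Suppose a weight has entries $c+a$ and $c-b$, with $a,b>0$. For large $s$, exchange them with the entries equal to $c$ at positions $bs$ and $as+1$, respectively. Since $h_j$ is affine in $j$, the number $ah_{bs}-bh_{as+1}$ does not depend on $s$. This contradicts $(*)$. The proof for $c_-$ is the same.

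*Step 4: the cases.*

**Type $A$.** The sum $\sum_j(\mu_j-c)$ is constant on $\Pi$. By $(**)$, either all entries of all weights are at most $c$, or all are at least $c$. Up to a constant, the energy is $\sum_jh_j(c-\mu_j)$. It is therefore semibounded.

**Type $A^\pm$, with $c_-\ne c$.** Suppose $c_-<c$; the other case is symmetric. By $(**)$, all entries lie in $[c_-,c]$. Up to a constant, the energy is
$$\sum_{j>0}j(c-\mu_j)+\sum_{j\le0}|j|(\mu_j-c_-)\ge0.$$

**Types $B,C,D$, with $c\ne0$.** Suppose $c>0$; the other case is symmetric. In any weight we can change two entries $c$ to $-c$. By $(**)$, no entry exceeds $c$. Since $h_j\ge0$, the energy is bounded below.

**The remaining cases.** These are type $A^\pm$ with $c_-=c$, and types $B,C,D$ with $c=0$.

Suppose a weight has two entries $c+a$ and $c+b$ with $ab\ne0$. By $(**)$, $ab>0$. In type $A^\pm$, moving them to positions $|b|s$ and $-|a|s$ contradicts $(*)$. In types $B,C,D$, changing the sign of one of them and of a zero entry contradicts $(**)$.

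So every weight has the form $c\mathbf 1+a\epsilon_j$. Moreover $|a|\le1$. Otherwise the root string in a direction $\epsilon_j-\epsilon_l$ would contain a weight with two entries different from $c$.

If $\Pi=\{c\mathbf 1\}$, Step 2 applies. Otherwise, in type $A^\pm$ the number $a=\pm1$ is constant on $\Pi$. After twisting by $\det^{-c}$ and dualizing if necessary, the weights are the $\epsilon_j$. In types $B,C,D$ the weights are the $\pm\epsilon_j$ and possibly $0$.

In either case, the restriction to $K_n$ contains only the trivial and the defining representation. The weight $\epsilon_j$ has multiplicity one in the latter. So a unit vector of weight $\epsilon_j$ has, on every large $K_n$, the same positive-definite function as the corresponding vector of $V$. It therefore generates $V$, and we are in (III). ∎

## 5. Proofs of Theorem B and Corollary C

Proposition 5 handles the frozen traces. By §3.3, the states in (I) are exactly the extreme KMS states that are not frozen.

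**Every other extreme trace lies below some $\sigma_\omega$ from (I).** Let $\sigma$ be extreme and not frozen. Lemmas 1 and 4 give $\sigma\circ\theta^d=t^{-d}\sigma$ for a unique $t>0$. Then
$$\bar\sigma=\sum_{k=0}^{d-1}t^k\,\sigma\circ\theta^k$$
satisfies $\bar\sigma\circ\theta=t^{-1}\bar\sigma$. After normalization, $\bar\sigma=\sigma_\omega$ for a $t$-KMS state $\omega$.

Each summand is extreme, so it corresponds to a multiple of a minimal central projection in the algebra of $\bar\sigma$. Hence every $\sigma'\le\bar\sigma$ is a linear combination of the summands. If also $\sigma'\circ\theta=t^{-1}\sigma'$, then
$$\sigma'=\frac1d\sum_{k=0}^{d-1}t^k\,\sigma'\circ\theta^k$$
is a multiple of $\bar\sigma$. Thus $\omega$ is extreme. It is not frozen, because $\sigma\le\sigma_\omega$.

**Decomposition of $\sigma_\omega$.** Let $\omega$ be as in (I). Then $M$ is a factor and $\widetilde M=M\bar\rtimes\mathbb T$.

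By Lemmas 1 and 4, $\theta^d$ scales every trace $\operatorname{Tr}(z\,\cdot)$ with $z\in Z(\widetilde M)_+$ by the same constant as it scales $\operatorname{Tr}$. So $\theta^d$ acts trivially on $Z(\widetilde M)$. The $\theta$-fixed central elements lie in $M$, so they are scalars. Consequently
$$\dim Z(\widetilde M)\le d .$$
If $d=1$, then $\sigma_\omega$ is extreme.

In type $B$, the centre has dimension two exactly when $\alpha_{-1}$ is inner on $M$. Indeed, if the dimension is two, there is a central self-adjoint unitary $z$ with $\theta(z)=-z$. Then $zU_{-1}$ is $\theta$-fixed, so it lies in $M$, and it implements $\alpha_{-1}$.

Conversely, let $\alpha_{-1}=\operatorname{Ad}u$ with $u\in M$. Since $u^2$ is scalar, we may take $u=u^*$. Then $\alpha_\zeta(u)=\pm u$, and continuity forces $\alpha_\zeta(u)=u$. So $uU_{-1}$ is central, and $\theta$ changes its sign. The two extreme summands $\sigma_\omega^\pm$ are given by
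$$\varphi_k^\pm(a)=t^{-k}\,\omega\!\left(a\,\frac{1\pm(-1)^ku}{2}\right).\tag{5}$$

**Innerness in type $B$ for $t\ne1$.** By symmetry, take $t<1$. On $A_N$, the automorphism $\alpha_{-1}$ is implemented by $(-1)^{D_0^N}$. By Proposition 3, these unitaries converge strongly to $u=(-1)^{D_0}$. So $\alpha_{-1}$ is inner.

**Innerness in type $B$ for $t=1$.** Let $s_j\in O(\infty)$, $j\ge0$, be the reflection in the $j$th real coordinate, where coordinate $0$ is the one fixed by the torus. Then $\alpha_{-1}=\operatorname{Ad}s_0$. Put $b=\omega(s_0s_1)$, so that $\omega(s_js_l)=b$ for all $j\ne l$.

Suppose $b\neq0$. Let $w$ be a weak subsequential limit of $\pi(s_0s_j)$. Then $wx=\alpha_{-1}(x)w$ for $x\in M$, and
$$\omega(w^*w)=\lim_j\lim_l\omega(s_js_l)=b\ne0.$$
Since $M$ is a factor, $w$ is a nonzero multiple of a unitary. So $\alpha_{-1}$ is inner.

Suppose $b=0$. Then the elements $\pi(s_0s_j)$, $j\ge1$, are orthonormal in $L^2(M,\omega)$. Assume that $\alpha_{-1}=\operatorname{Ad}u$ with $u=u^*\in M$. Setting $\pi(s_0)=u$ extends $\pi$ to $O(\infty)$.

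Any $g\in O(\infty)$ of determinant $-1$ has $-1$ as an eigenvalue. It is therefore conjugate to $g's_j$ for a fixed $g'\in SO(\infty)$ and all large $j$. Since $\omega$ is a trace on $M$,
$$\omega(\pi(g))=\omega\big(\pi(g')\,u\,\pi(s_0s_j)\big)\longrightarrow0 .$$
Thus $u$ is orthogonal to $\pi(SO(\infty))$, which spans a dense subspace of $L^2(M,\omega)$. This is impossible, so $\alpha_{-1}$ is outer. This completes the classification.

**The last assertion of Theorem B.** Suppose $\sigma_{L,m}\le c\,\sigma_\omega$ for a $t$-KMS state $\omega$. Translating by $\theta$ gives $t^{-j}\sigma_{L,m+j}\le c\,\sigma_\omega$ for all $j\in\mathbb Z$. These extreme traces are pairwise nonproportional, so their central supports are orthogonal. Their sum is therefore also dominated by $c\,\sigma_\omega$.

Evaluating at $e_0$ gives $\operatorname{Tr}_Lt^H<\infty$. This fails in case (III), where $H$ is unbounded in both directions. ∎

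**Proof of Corollary C.** If $\lambda$ is eventually constant, Proposition 3 shows that the factor has type I.

Otherwise, we have just shown that $\theta^k$ acts trivially on $Z(M\bar\rtimes\mathbb T)$ exactly when $k\in d\mathbb Z$. By [CT], the kernel of the dual action on this centre is the Connes spectrum of $\alpha$.

The modular group of $\omega_{\lambda,t}$ is $x\mapsto\alpha_{t^{ix}}$, so its Connes spectrum is $t^{d\mathbb Z}$. By [C], this group equals $S(M)\cap\mathbb R_+^\times$. Hence $M$ has type $\mathrm{III}_{s^d}$. ∎
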